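\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\f}{\frac}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SDP}{\mathrm{OPT}_{\mathrm{SDP}}}
\newcommand{\TSP}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\LP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\MST}{\mathrm{MST}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\title{The Growth Rate of the Integrality Gaps of Semidefinite Programming Relaxations of the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

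\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson proved that the semidefinite programming (SDP) relaxation of the metric traveling salesman problem due to de Klerk and Sotirov has an unbounded integrality gap. We show that this gap is $\Theta(\sqrt n)$: for all large $n$ it lies between $\f38\sqrt n$ and $\f12\sqrt n$. We also find the sharp asymptotics of the worst ratio between the subtour LP and this SDP. The ratio is $(\gamma+o(1))\sqrt n$, where $\gamma$ is given by an extremal problem for positive definite functions, and it is attained by two groups of cities on a line. For the SDP of Povh and Rendl we compute the gap exactly for every even number of cities that is at least 14. Finally, we answer the two questions posed by Gutekunst and Williamson. Coupling the de Klerk--Sotirov SDPs over all choices of the fixed city gives a gap of at most 2, and adding the subtour constraints to either SDP gives exactly the gap of the subtour LP.
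\end{abstract}

\section{Introduction}

This paper asks how far semidefinite relaxations of the traveling salesman problem (TSP) can fall below the cost of an optimal tour. An instance is a set of cities with costs $d_{vw}\ge0$, which we always take to be symmetric and to satisfy the triangle inequality. The goal is a cheapest Hamiltonian cycle. The \emph{integrality gap} of a relaxation is the supremum, over instances, of the optimal tour cost divided by the value of the relaxation.

The standard benchmark is the subtour elimination linear program (the subtour LP). Its gap is at least $\f43$. Wolsey's analysis \cite{Wol} of the Christofides--Serdyukov algorithm \cite{Chr,Ser} bounds it by $\f32$, and Karlin, Klein, and Oveis Gharan \cite{KKO} proved that it is strictly less than $\f32$.

A different family of relaxations treats the TSP as a quadratic assignment problem, in which cities are assigned to positions on a cycle. The SDPs of Zhao, Karisch, Rendl, and Wolkowicz \cite{Zhao}, of Povh and Rendl \cite{PR}, and of de Klerk, Pasechnik, and Sotirov \cite{KPS} all have the same value on the TSP (see \cite{PR,KPS}). De Klerk and Sotirov \cite{KS} strengthened this bound by fixing the position of one city, which we call the \emph{root}.

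Gutekunst and Williamson \cite{GW18} showed that the gap of the first three SDPs grows at least linearly in the number of cities. In \cite{GW22} they proved that the gap of the de Klerk--Sotirov SDP is also unbounded. They used \emph{simplicial instances}, in which $g$ equal groups of cities sit at the vertices of a regular simplex. Their theorem states no rate, but one can be read from its proof. The ratio they obtain is at least $g/(2+\pi^2g^2/(3n))$, which is about $0.195\sqrt n$ for the best $g$. We know of no better lower bound and of no earlier upper bound.

Our main result, Theorem \ref{thm:main}, determines the rate. There is a constant $\gamma\in[0.378,0.424]$ such that the gap of the de Klerk--Sotirov SDP lies between $(\gamma-o(1))\sqrt n$ and $(1.17\gamma+o(1))\sqrt n$. The constant $\gamma$ is sharp when the SDP is compared with the subtour LP. It is therefore the exact constant for tree metrics, a class that includes all simplicial instances. The lower bound needs only two groups on a line, one of them of size $\Theta(\sqrt n)$. We do not determine the leading constant of the gap over all metrics: the factor $1.17$ remains.

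The same methods give three further results.
\begin{itemize}
\item On $m$ cities, with $m\ge14$ even, the gap of the Povh--Rendl SDP is exactly $2/(m\sin^2(\pi/m))$. Thus the instances of \cite{GW18} are the worst ones.
\item Question 5.1 of \cite{GW22} asks for an SDP with finite gap that does not simply include the subtour constraints. We give one with gap at most 2.
\item Question 5.2 of \cite{GW22} asks for the gaps of the SDPs once the subtour constraints are added. For the Povh--Rendl and de Klerk--Sotirov SDPs, we show that the gap equals that of the subtour LP. Related results are those of Goemans and Rendl \cite{GR}, for a weaker SDP, and of Cheung \cite{Che}, who showed that the lower bound $\f43$ survives Lov\'asz--Schrijver lifting.
\end{itemize}

The rate $\sqrt n$ comes from two bounds on the weight that the SDP places on the cut around $k$ non-root cities. The first is $2k/n$, an analogue of the radial bound in vehicle routing \cite{HR}. The second is of order $1/k$, and is a version of Nash's inequality \cite{Nash,CL} for vectors with nonnegative inner products. To get the sharp constant we combine the two bounds position by position, using the IMS localization formula from spectral theory \cite{CFKS}. The idea of building solutions from groups of cities and circulant matrices comes from \cite{GW18,GW22}.

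Section \ref{sec:sdp} puts the SDPs in vector form. Section \ref{sec:easy} gives a short proof of the upper bound $2\sqrt n$, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:other} proves the three further results, and Section \ref{sec:conc} states what remains open. Numbered statements of \cite{GW22} refer to its arXiv version.

\section{SDP Relaxations of the TSP}\label{sec:sdp}

\subsection{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$. The matrices $I$ and $J$ are the identity and all-ones matrices, and $E_{jj}$ has a single one, in position $(j,j)$. The notation $Y\ge0$ is entrywise, and $Y\succeq0$ means positive semidefinite. For $t\in\Z_m$, $|t|$ is the distance from $t$ to $0$ along the cycle.

For a cost matrix $D=(d_{vw})$ and edge weights $x$, let $D\cdot x=\sum_{\{v,w\}}d_{vw}x_{vw}$. Let $x(\delta(S))$ be the weight of the edges with exactly one end in $S$. The \emph{subtour constraints} require $x(\delta(S))\ge2$ for every nonempty proper subset $S$ of the cities. The subtour LP minimizes $D\cdot x$ over $x\ge0$ subject to these constraints and the degree constraints $x(\delta(\{v\}))=2$. We write $\TSP$, $\LP$, and $\SDP$ for optimal values, and $\MST$ for the cost of a minimum spanning tree. Recall that $\TSP\le2\,\MST$ and $\TSP\le\f32\LP$. We use four more standard facts, in which $\tau>0$ and all weights are nonnegative.
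\begin{enumerate}
\item[(F1)] If every cut has $x$-weight at least $\tau$, then $\LP\le 2D\cdot x/\tau$. This is the parsimonious property \cite{GB}.
\item[(F2)] Under the same hypothesis, $\TSP\le\MST+D\cdot x/\tau$ \cite{Wol}.
\item[(F3)] Suppose arc weights $z$ put weight at least $\tau$ on the arcs entering each nonempty set that avoids a fixed root. Then $\MST\le\sum_{(v,w)}d_{vw}z_{vw}/\tau$ \cite{Edm}.
\item[(F4)] Suppose that for every partition of the cities into $g$ parts, the edges between parts have $x$-weight at least $\tau(g-1)$. Then $\MST\le D\cdot x/\tau$. (Indeed, $\MST=\int_0^\infty(g(t)-1)\,dt$, where $g(t)$ counts the components formed by the edges of cost at most $t$.)
\end{enumerate}

An even real function $f$ on $\R$ or $\Z_m$ is \emph{positive definite} if all matrices $(f(t_i-t_j))_{i,j}$ are positive semidefinite. Products of such functions are positive definite. On $\Z_m$, positive definiteness means that all Fourier coefficients are nonnegative.

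\subsection{SDP Relaxations}

Both relaxations use the set $\mathcal Y_m$ of symmetric $m^2\times m^2$ matrices $Y$ satisfying
\begin{gather*}
\tr((I\otimes E_{jj})Y)=\tr((E_{jj}\otimes I)Y)=1\quad(j\in[m]),\qquad \tr(JY)=m^2,\\
\tr\big((I\otimes(J-I)+(J-I)\otimes I)Y\big)=0,\qquad Y\ge0,\qquad Y\succeq0.
\end{gather*}
Rows and columns of $Y$ are indexed by a city $v$ and a position $i$. Let $C_1$ be the adjacency matrix of the cycle of positions. The Povh--Rendl SDP on $m$ cities is
\begin{equation}\label{eq:PR}
\min\left\{\tfrac12\tr((D\otimes C_1)Y):\ Y\in\mathcal Y_m\right\}.
\end{equation}
As in \cite{GW22}, we state the de Klerk--Sotirov SDP for $n+1$ cities. Label the cities and positions $0,1,\dots,n$, and fix the root, city $0$, in position $0$. Let $D'$ and $C_1'$ be $D$ and $C_1$ without row and column $0$. Put $\bar c_{(v,i)}=d_{0v}$ for $i\in\{1,n\}$, and $\bar c_{(v,i)}=0$ otherwise. The SDP is
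\begin{equation}\label{eq:KS}
\min\left\{\tr\big((\tfrac12D'\otimes C_1'+\mathrm{Diag}(\bar c))Y\big):\ Y\in\mathcal Y_n\right\}.
\end{equation}
Let $\gap(n)$ and $\gap_{\rm LP}(n)$ be the suprema of $\TSP/\SDP$ and $\LP/\SDP$ for SDP \eqref{eq:KS}, over nonzero instances on $n+1\ge3$ cities.

We begin with a standard vector description of $\mathcal Y_m$.

\begin{lm}\label{lm:vec}
A matrix lies in $\mathcal Y_m$ if and only if it is the Gram matrix of vectors $y_{iv}$ such that
\begin{enumerate}
\item[(a)] all inner products are nonnegative;
\item[(b)] $y_{iv}\perp y_{iw}$ for $v\ne w$, and $y_{iv}\perp y_{jv}$ for $i\ne j$;
\item[(c)] for some unit vector $\omega$, $\sum_vy_{iv}=\omega$ for all $i$ and $\sum_iy_{iv}=\omega$ for all $v$.
\end{enumerate}
\end{lm}

\begin{proof}
Given (a), the constraint with right side $0$ is (b). Given (b), the constraints with right side $1$ say that the sums in (c) are unit vectors. The constraint $\tr(JY)=m^2$ says that the $m$ unit vectors $\sum_vy_{iv}$ have a sum of length $m$, that is, that they coincide. The same applies to the vectors $\sum_iy_{iv}$, which have the same total.
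\end{proof}

The \emph{edge vector} of a solution to SDP \eqref{eq:PR} is
\[
x_{vw}=\sum_{i\in\Z_m}\big(\ip{y_{iv}}{y_{i+1,w}}+\ip{y_{iw}}{y_{i+1,v}}\big),
\]
and the objective value is $D\cdot x$. Given a solution to SDP \eqref{eq:KS}, set $y_{00}=\omega$ and $y_{0v}=y_{i0}=0$ for $i,v\in[n]$. This gives a member of $\mathcal Y_{n+1}$, and the objective value of \eqref{eq:KS} is again $D\cdot x$.

For a set $S$ of $k$ cities, define
\[
u_i=\sum_{v\in S}y_{iv},\qquad p_i=\|u_i\|^2,\qquad \Delta_i=\|u_{i+1}-u_i\|^2.
\]
Lemma \ref{lm:vec} gives $\ip{u_i}{\omega}=p_i$ and $\sum_iu_i=k\omega$. Hence
\begin{equation}\label{eq:rows}
\sum_ip_i=k,\qquad \sum_j\ip{u_i}{u_j}=kp_i.
\end{equation}
The weights entering and leaving $S$ between positions $i$ and $i+1$ are
\begin{equation}\label{eq:inout}
\ip{\omega-u_i}{u_{i+1}}=\tfrac12(\Delta_i+p_{i+1}-p_i),\qquad
\ip{u_i}{\omega-u_{i+1}}=\tfrac12(\Delta_i-p_{i+1}+p_i).
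\end{equation}
Both are nonnegative by (a), so
\begin{equation}\label{eq:cut}
x(\delta(S))=\sum_i\Delta_i,\qquad \Delta_i\ge|p_{i+1}-p_i|.
\end{equation}
Taking $k=1$ shows that $x$ satisfies the degree constraints. In SDP \eqref{eq:KS} every cut is defined by a set $S\subseteq[n]$, and for such a set $u_0=u_{n+1}=0$.

To construct solutions, it is enough to give one vector for each position and each group of cities.

\begin{lm}\label{lm:lift}
Partition $m$ cities into groups $V_a$ of sizes $k_a\ge2$. Let $u_{ia}$ be vectors with nonnegative inner products, and let $\omega$ be a unit vector. Suppose that $u_{ia}\perp u_{ib}$ for $a\ne b$, that $\sum_au_{ia}=\omega$, and that $\sum_iu_{ia}=k_a\omega$. Then there is a $Y\in\mathcal Y_m$, invariant under permutations within groups, with $\sum_{v\in V_a}y_{iv}=u_{ia}$.
\end{lm}

\begin{proof}
Let $U^a=(\ip{u_{ia}}{u_{ja}})_{i,j}$, and let $P^a$ be its diagonal part. Row $i$ of $U^a$ sums to $k_aP^a_{ii}$. So $k_aP^a-U^a$ is the Laplacian of a nonnegatively weighted graph, and is positive semidefinite. For $v\in V_a$ put $y_{iv}=u_{ia}/k_a+y'_{iv}$. Here the $y'_{iv}$ lie in a new orthogonal space, one space for each group, and have Gram matrix
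\[
\Big(I-\f{J}{k_a}\Big)\otimes\f{k_aP^a-U^a}{k_a(k_a-1)}.
\]
Both factors annihilate the all-ones vector, so the $y'_{iv}$ sum to zero over $i$ and over $v\in V_a$. This gives (c) and the last assertion. For $v\in V_a$, the inner product $\ip{y_{iv}}{y_{jw}}$ equals
\[
\f{P^a_{ij}}{k_a}\ \ (w=v),\qquad \f{U^a_{ij}-P^a_{ij}}{k_a(k_a-1)}\ \ (w\in V_a\setminus\{v\}),\qquad \f{\ip{u_{ia}}{u_{jb}}}{k_ak_b}\ \ (w\in V_b,\ b\ne a).
\]
This gives (a) and (b).
\end{proof}

\section{An Integrality Gap of At Most $2\sqrt n$}\label{sec:easy}

We first prove an upper bound that holds for every $n$.

\begin{thm}\label{thm:easy}
$\gap(n)\le2\sqrt n$.
\end{thm}

Let $\mathcal F$ be the set of nonnegative, positive definite, compactly supported $C^2$ functions $f$ on $\R$ with $f(0)=1$. Define
\[
\kappa=\inf_{f\in\mathcal F}\ |f''(0)|\Big(\int_\R f\Big)^2.
\]
This is a relative of Laue's constant \cite{DEGR}. The following estimates are proved in the Appendix.

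\begin{lm}\label{lm:kappa}
If $f$ is a nonnegative, positive definite $C^2$ function on $\R$ with $f(0)=1$, then for all $T>0$,
\begin{equation}\label{eq:T}
\int_{-T}^Tf\ \ge\ 2T\Big(\f45-\f{T^2}{15}|f''(0)|\Big).
\end{equation}
Moreover, $4.5<(32/15)^2\le\kappa\le72\pi^2/125<6$.
\end{lm}

The next lemma is the Nash-type inequality.

\begin{lm}\label{lm:nash}
Let $(v_i)_{i\in\Z}$ be vectors with nonnegative inner products, finitely many of them nonzero. If $\|\sum_iv_i\|^2\le k\sum_i\|v_i\|^2$, then
\[
\sum_i\|v_{i+1}-v_i\|^2\ge\f{\kappa}{k^2+3}\sum_i\|v_i\|^2.
\]
\end{lm}

\begin{proof}
Normalize so that $\sum_i\|v_i\|^2=1$, and let $E\le4$ be the left side. Let $v(t)$ be the piecewise linear interpolation of the $v_i$. Then
\[
\int v=\sum_iv_i,\qquad \int\|v'\|^2=E,\qquad M:=\int\|v\|^2=1-\f E6.
\]
Put $f(t)=M^{-1}\int\ip{v(s)}{v(s+t)}\,ds$. This function is nonnegative, positive definite, and compactly supported. Its second derivative $-M^{-1}\int\ip{v'(s)}{v'(s+t)}\,ds$ is continuous. So $f\in\mathcal F$, with $|f''(0)|=E/M$ and $\int f\le k/M$. Therefore
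\[
Ek^2\ge\kappa(1-E/6)^3\ge\kappa-\kappa E/2\ge\kappa-3E.\qedhere
\]
\end{proof}

\begin{cm}\label{cm:two}
For every feasible solution to SDP \eqref{eq:KS} and every $S\subseteq[n]$ of size $k$,
\[
x(\delta(S))\ge\f{2k}{n}\qquad\text{and}\qquad x(\delta(S))\ge\f{\kappa k}{k^2+3}.
\]
\end{cm}

\begin{proof}
Since $p_0=p_{n+1}=0$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{i=0}^n\Big(1-\f{2i}n\Big)(p_{i+1}-p_i)=\f2n\sum_{i=1}^np_i=\f{2k}n.
\end{equation}
By \eqref{eq:cut}, the left side is at most $x(\delta(S))$. For the second bound, apply Lemma \ref{lm:nash} to $u_1,\dots,u_n$, extended by zeros. Its hypothesis holds by \eqref{eq:rows}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:easy})]
Multiplying the two bounds gives $x(\delta(S))^2\ge\kappa/(2n)\ge9/(4n)$ for every cut. By (F1), $\TSP\le\f32\LP\le2\sqrt n\,D\cdot x$.
\end{proof}

For $k=n/2$, Claim \ref{cm:two} gives $x(\delta(S))\ge1$. The solution of cost $1+O(1/n)$ in Corollary 3.10 of \cite{GW22} is therefore asymptotically optimal, and the numerical values below 1 reported after that corollary cannot be exact. The claim also shows that a two-group instance can reach order $\sqrt n$ only when $k=\Theta(\sqrt n)$. We now study that range.

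\section{The Growth Rate of the Integrality Gap}\label{sec:main}

Define
\[
\Phi(\lambda)=\f{\sqrt\lambda}{1-e^{-\lambda/2}},\qquad \theta=\min_{\lambda>0}\Phi(\lambda)=2.216\ldots,\qquad \gamma=\f{2}{\theta\sqrt\kappa}.
\]

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
\gap_{\rm LP}(n)=(\gamma+o(1))\sqrt n
\qquad\text{and}\qquad
(\gamma-o(1))\sqrt n\le\gap(n)\le(1.17\gamma+o(1))\sqrt n.
\]
Both lower bounds are attained by instances whose cities occupy two points of a line. Moreover, $0.378\le\gamma\le0.424$.
\end{thm}

\begin{cor}
For all sufficiently large $n$, $\f38\sqrt n\le\gap(n)\le\f12\sqrt n$.
\end{cor}

The proof shows that the lightest cut allowed by SDP \eqref{eq:KS} has weight $(\theta+o(1))\sqrt{\kappa/n}$. We first bound cuts from below, and then build a solution that meets the bound.

\subsection{Lower Bounds on Cuts}

\begin{prop}\label{prop:lower}
Let $S\subseteq[n]$ have size $k$, and suppose that $\lambda:=\kappa n/k^2\in[\f14,256]$. Then every feasible solution to SDP \eqref{eq:KS} satisfies
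\[
x(\delta(S))\ge\big(1-O(n^{-1/2})\big)\,\Phi(\lambda)\sqrt{\kappa/n},
\]
where the implied constant is absolute.
\end{prop}

We split each $\Delta_i$ between the two arguments of Claim \ref{cm:two}. Let $c=\lambda/(1-e^{-\lambda/2})$. For $0\le t\le\f12$ set
\[
\psi(t)=\f{1-e^{-\lambda t}}{1-e^{-\lambda/2}},\qquad \sigma(t)=1-\psi(t).
\]
Extend these to $[0,1]$ by $\psi(1-t)=\psi(t)$ and $\sigma(1-t)=-\sigma(t)$. Then $0\le\psi\le1$, the function $\psi$ is Lipschitz, and
\[
|\sigma|=1-\psi,\qquad -\sigma'=c-\lambda\psi\qquad\text{on }[0,1].
\]
Write $\psi_i$ and $\sigma_i$ for the values at $i/(n+1)$.

\begin{cm}\label{cm:radial}
$\displaystyle\sum_{i=0}^n(1-\psi_i)\Delta_i\ge\f1n\sum_{i=1}^n(c-\lambda\psi_i)p_i-O(kn^{-2})$.
\end{cm}

\begin{proof}
By \eqref{eq:cut}, the left side is at least $\sum_{i=0}^n\sigma_i(p_{i+1}-p_i)=\sum_{i=1}^n(\sigma_{i-1}-\sigma_i)p_i$. Since $\sigma'$ is Lipschitz, $\sigma_{i-1}-\sigma_i=(c-\lambda\psi_i)/n+O(n^{-2})$. Finally, $\sum_ip_i=k$.
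\end{proof}

\begin{cm}\label{cm:local}
$\displaystyle\sum_{i=0}^n\big(\psi_i+O(n^{-1/2})\big)\Delta_i\ge\f\lambda n\sum_{i=1}^n\psi_ip_i-O(kn^{-3/2})$.
\end{cm}

\begin{proof}
Let $\chi_i=(\psi_i+n^{-1/2})^{1/2}$ and $v_i=\chi_iu_i$. Using $\chi_i\chi_j\le\f12(\chi_i^2+\chi_j^2)$, nonnegativity of the inner products, and \eqref{eq:rows}, we get
\[
\Big\|\sum_iv_i\Big\|^2\le\sum_{i,j}\chi_i^2\ip{u_i}{u_j}=k\sum_i\|v_i\|^2.
\]
Now $\kappa/(k^2+3)=\lambda/n+O(n^{-2})$, so Lemma \ref{lm:nash} gives
\[
\sum_i\|v_{i+1}-v_i\|^2\ge\f\lambda n\sum_i\psi_ip_i-O(kn^{-2}).
\]
On the other hand, expanding both sides verifies the localization identity
\[
\|v_{i+1}-v_i\|^2=\chi_i\chi_{i+1}\Delta_i+\chi_{i+1}(\chi_i-\chi_{i+1})(p_i-p_{i+1})+(\chi_i-\chi_{i+1})^2p_i.
\]
We have $|\chi_i-\chi_{i+1}|\le\f12n^{1/4}|\psi_i-\psi_{i+1}|=O(n^{-3/4})$ and $|p_i-p_{i+1}|\le\Delta_i$. So the right side is at most $(\psi_i+O(n^{-1/2}))\Delta_i+O(n^{-3/2})p_i$. Summing over $i$ proves the claim.
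\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:lower})]
Adding the two claims gives $(1+O(n^{-1/2}))\,x(\delta(S))\ge ck/n-O(kn^{-3/2})$. It remains to note that $ck/n=\Phi(\lambda)\sqrt{\kappa/n}$.
\end{proof}

\subsection{Feasible Solutions to SDP (\ref{eq:KS})}

\begin{prop}\label{prop:upper}
There are feasible solutions to SDP \eqref{eq:KS} and nonempty sets $S\subseteq[n]$ with
$x(\delta(S))\le(\theta+o(1))\sqrt{\kappa/n}$.
\end{prop}

For both claims above to be tight, $p_i$ should grow exponentially up to the middle position and then decay. Also, the correlations among nearby $u_i$ should follow a nearly extremal $f\in\mathcal F$. We write down such a Gram matrix and then correct its row sums.

Let $\lambda$ minimize $\Phi$, and fix $0<\eps<1$. Choose $f\in\mathcal F$, rescaled so that $\int f=1$, with $\kappa':=|f''(0)|\le\kappa+\eps$. In this subsection, implied constants may depend on $\eps$ and $f$, and $n$ is large. Put
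\[
h=\sqrt{\kappa'n/\lambda},\qquad k=\lceil(1+\eps)h\rceil,\qquad \mu=(1-\eps)\lambda/2.
\]
Identify $[n]$ with $\Z_n$, and define
\[
F(t)=f(|t|/h),\qquad a_i=e^{\mu|i|/n},\qquad W_{ij}=a_ia_jF(i-j).
\]
The sequence $(f(t/h))_{t\in\Z}$ is positive definite and is supported on $|t|=O(\sqrt n)$. So $F$ has nonnegative Fourier coefficients on $\Z_n$. Hence $W\succeq0$, and clearly $W\ge0$.

\begin{cm}\label{cm:diag}
There is a constant $c_0>0$ such that $W_{ii}-W_{ij}\ge c_0|i-j|/n$ for all $i,j$.
\end{cm}

\begin{proof}
We first show that
\begin{equation}\label{eq:F}
F(t)\le\exp\big(-(1-\eps/2)\lambda|t|/(2n)\big)\qquad(t\in\Z_n).
\end{equation}
By Taylor's theorem, there is an $s_0>0$ with $f(s)\le\exp(-(1-\eps/2)\kappa's^2/2)$ for $|s|\le s_0$. Since $\kappa'/h^2=\lambda/n$ and $|t|^2\ge|t|$, this gives \eqref{eq:F} for $|t|\le s_0h$. A positive definite function that returns to the value $f(0)$ is periodic, so $f$ is bounded away from $1$ on $|s|\ge s_0$. The right side of \eqref{eq:F} is $1-o(1)$ on the support of $F$, so \eqref{eq:F} also holds for the remaining $t$.

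Since $a_j\le a_ie^{\mu|i-j|/n}$, inequality \eqref{eq:F} gives $W_{ij}\le W_{ii}\exp(-\eps\lambda|i-j|/(4n))$. The claim follows because $W_{ii}\ge1$ and $|i-j|\le n/2$.
\end{proof}

\begin{cm}\label{cm:fix}
There is a vector $r\ge0$ with $r_i=O(n^{-1/4})$ and $|r_i-r_j|=O(|i-j|n^{-5/4})$ such that $\widetilde U=W+rr^T$ satisfies $\sum_j\widetilde U_{ij}=k\widetilde U_{ii}$ for all $i$.
\end{cm}

\begin{proof}
The deficit in row $i$ of $W$ is
\[
\eta_i=kW_{ii}-\sum_jW_{ij}=a_i\Big(ka_i-\sum_tF(t)a_{i+t}\Big).
\]
We have $\sum_tF(t)=(1+o(1))h$, $a_i=\Theta(1)$, and $|a_i-a_j|=O(|i-j|/n)$. Therefore, uniformly in $i$ and $j$,
\[
\eta_i=(\eps+o(1))ha_i^2=\Theta(\sqrt n),\qquad |\eta_i-\eta_j|=O(|i-j|n^{-1/2}).
\]
Let $H=\sum_i\eta_i=\Theta(n^{3/2})$. We need $r_i(\zeta-kr_i)=\eta_i$ for all $i$, where $\zeta=\sum_ir_i$.

For $\zeta\in[\sqrt H,\sqrt{2H}]$ we have $k\eta_i=o(\zeta^2)$. So the smaller root of this quadratic in $r_i$ is real, and it satisfies
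\[
r_i(\zeta)=\f{2\eta_i}{\zeta+\sqrt{\zeta^2-4k\eta_i}}\in\Big[\f{\eta_i}\zeta,\f{2\eta_i}\zeta\Big].
\]
Thus $\sum_ir_i(\zeta)\ge\zeta$ at the left endpoint, and $\sum_ir_i(\zeta)\le\zeta$ at the right endpoint. By continuity, equality holds for some $\zeta=\Theta(n^{3/4})$. For this $\zeta$ we have $r_i=O(n^{-1/4})$. The bound on $|r_i-r_j|$ follows from $(r_i-r_j)(\zeta-kr_i-kr_j)=\eta_i-\eta_j$ and $kr_i=o(\zeta)$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:upper})]
By the two claims,
\[
\widetilde U_{ii}-\widetilde U_{ij}\ge c_0|i-j|/n-O(|i-j|n^{-3/2})\ge0.
\]
Also $\tr\widetilde U=(1+o(1))\sum_ia_i^2=(1+o(1))\,n(e^\mu-1)/\mu$. Let $U=k\widetilde U/\tr\widetilde U$, and write $U$ as the Gram matrix of $u_1,\dots,u_n$. Put $\omega=\f1k\sum_iu_i$. Claim \ref{cm:fix} gives $\ip{u_i}{\omega}=U_{ii}$ and $\|\omega\|=1$.

The vectors $u_i$ and $\omega-u_i$ satisfy the hypotheses of Lemma \ref{lm:lift}, for groups of sizes $k$ and $n-k$. Indeed, $\ip{u_i}{\omega-u_j}=U_{ii}-U_{ij}$ is nonnegative and vanishes for $i=j$. Also $\ip{\omega-u_i}{\omega-u_j}\ge1-U_{ii}-U_{jj}\ge0$, because $U_{ii}=O(n^{-1/2})$. We obtain a feasible solution to SDP \eqref{eq:KS}. Let $S$ be its first group.

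By \eqref{eq:cut},
\[
x(\delta(S))=\f{k}{\tr\widetilde U}\Big(\widetilde U_{11}+\widetilde U_{nn}+\sum_{i=1}^{n-1}\big(\widetilde U_{ii}+\widetilde U_{i+1,i+1}-2\widetilde U_{i,i+1}\big)\Big).
\]
The first two terms in the parentheses sum to $2+o(1)$. Since $1-F(1)=(1+o(1))\lambda/(2n)$, the $i$th summand is
\[
(a_i-a_{i+1})^2+2a_ia_{i+1}(1-F(1))+(r_i-r_{i+1})^2=(1+o(1))\f{\lambda a_i^2}{n}.
\]
Therefore
\[
x(\delta(S))=(1+o(1))\f kn\Big(\f{2\mu}{e^\mu-1}+\lambda\Big)=(1+\eps+o(1))\sqrt{\f{\kappa'}{\lambda n}}\Big(\f{2\mu}{e^\mu-1}+\lambda\Big).
\]
As $\eps\to0$, the last factor tends to $\lambda/(1-e^{-\lambda/2})$, and $\kappa'\to\kappa$. Since $\eps$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the Main Theorem}

We need two numerical facts, which are checked in the Appendix.

\begin{lm}\label{lm:num}
We have $2.216<\theta<2.2161$, and $\f12\Phi(\lambda)+\lambda^{-1/2}\ge1.654$ for all $\lambda>0$.
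\end{lm}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Take $S$ from Proposition \ref{prop:upper}. Place $S$ at the point $1\in\R$, and place all other cities at $0$. Then $\TSP=\LP=2$, while $\SDP\le(\theta+o(1))\sqrt{\kappa/n}$. This proves both lower bounds.

Now let $x$ be the edge vector of any feasible solution. Let $S\subseteq[n]$ have size $k\ge1$, and put $\lambda=\kappa n/k^2$, so that $k/n=\lambda^{-1/2}\sqrt{\kappa/n}$. If $\lambda<\f14$, the first bound of Claim \ref{cm:two} gives $x(\delta(S))\ge4\sqrt{\kappa/n}$. If $\lambda>256$, the second gives $x(\delta(S))\ge\kappa/(4k)\ge4\sqrt{\kappa/n}$. For other $\lambda$ we use Proposition \ref{prop:lower} and Lemma \ref{lm:num}. Thus, uniformly in $S$,
\begin{equation}\label{eq:both}
x(\delta(S))\ge(\theta-o(1))\sqrt{\kappa/n},\qquad
\tfrac12x(\delta(S))+\f kn\ge(1.654-o(1))\sqrt{\kappa/n}.
\end{equation}
The first inequality and (F1) give $\gap_{\rm LP}(n)\le(\gamma+o(1))\sqrt n$.

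To use the second inequality, we orient step $i$ forward with weight $1-i/n$ and backward with weight $i/n$:
\[
z_{vw}=\sum_{i=0}^n\Big[\Big(1-\f in\Big)\ip{y_{iv}}{y_{i+1,w}}+\f in\ip{y_{iw}}{y_{i+1,v}}\Big].
\]
Then $z_{vw}+z_{wv}=x_{vw}$. By \eqref{eq:inout} and \eqref{eq:parts}, the $z$-weight entering $S$ is
\[
\f12\sum_{i=0}^n\Big[\Delta_i+\Big(1-\f{2i}n\Big)(p_{i+1}-p_i)\Big]=\tfrac12x(\delta(S))+\f kn.
\]
Combining \eqref{eq:both} with (F2) and (F3) gives
\[
\TSP\le\Big(\f1{1.654}+\f1\theta+o(1)\Big)\sqrt{n/\kappa}\;D\cdot x
=\Big(\f{1+\theta/1.654}{2}+o(1)\Big)\gamma\sqrt n\;D\cdot x.
\]
By Lemma \ref{lm:num}, $(1+\theta/1.654)/2<1.17$. The bounds on $\gamma$ follow from Lemmas \ref{lm:kappa} and \ref{lm:num}.
\end{proof}

On a tree metric, traversing the tree twice shows that $\TSP=\LP$. So the gap restricted to tree metrics is $(\gamma+o(1))\sqrt n$.

Our two-point instances depend on the choice of root, and one might solve SDP \eqref{eq:KS} for every root and keep the best bound. This does not change the order of the gap. We use the following form of the device in \cite{GW22} for adding a root to a solution.

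\begin{lm}\label{lm:root}
Suppose an instance consists of a set $V'$ of $m$ cities and $\ell\ge1$ extra cities at distance zero from one another. Let $x$ be the edge vector of a solution to SDP \eqref{eq:PR} on $V'$. Then, for every choice of root, SDP \eqref{eq:KS} on the whole instance has a solution of cost at most $D\cdot x+6\diam$, where $\diam=\max d_{vw}$. If $\ell=1$ and $x$ satisfies the subtour constraints, then so does the new edge vector.
\end{lm}

\begin{proof}
Average the given solution over cyclic shifts of the positions. Then each step contributes $x/m$ to the edge vector, and $\|y_{iv}\|^2=1/m$. Assign the extra cities to positions $0,\dots,\ell-1$, each with vector $\omega$, and use the given solution in the other $m$ positions. The new edge vector is $(1-1/m)x$ on $V'$, and it has total weight 2 between $V'$ and the extra cities. Its cost is therefore at most $D\cdot x+2\diam$.

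If $\ell=1$, each edge at the extra city has weight $2/m$. If also $x$ satisfies the subtour constraints, then the cut around $V'$ has weight 2, and the cut around a nonempty $S\subsetneq V'$ has weight at least $2(1-1/m)+2/m=2$.

Finally, exchange the names of the desired root and the city in position $0$. Both have degree 2, so the cost grows by at most $4\diam$. The subtour constraints are invariant under renaming.
\end{proof}

\begin{cor}
The maximum of SDP \eqref{eq:KS} over all roots has integrality gap $\Theta(\sqrt n)$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:easy}. For the lower bound, let $g=2\lceil\sqrt n\rceil$ and $m=g\lfloor n/g\rfloor$. Consider $g$ groups of $m/g$ cities, with cost 0 within groups and cost 1 between groups. For even $g$ and $m/g\geq2$, Proposition 4.4 and the proof of Theorem 4.21 in \cite{GW22} give a solution to SDP \eqref{eq:PR} of cost at most
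\[
\f{4\pi^2}{g^2m}\sum_{j=1}^{g-1}(g-j)j^2=\f{\pi^2(g^2-1)}{3m}=O(1).
\]
Add $n+1-m$ cities to the first group. By Lemma \ref{lm:root}, SDP \eqref{eq:KS} has value $O(1)$ for every root, while $\TSP=g$.
\end{proof}

\section{Related Relaxations}\label{sec:other}

\subsection{The Exact Gap of SDP (\ref{eq:PR})}

\begin{thm}
For even $m\ge14$, the integrality gap of SDP \eqref{eq:PR} on $m$ cities is exactly $2/\tau$, where $\tau=m\sin^2(\pi/m)$.
\end{thm}

\begin{proof}
For two groups of $m/2$ cities at distance 1, the solution of \cite{GW18} (see \cite[Theorem 3.1]{GW22}) has cost $\f m2(1-\cos\f{2\pi}m)=\tau$. This gives the lower bound.

For the upper bound, let $S$ be a nonempty proper set of $k=sm$ cities, and put $E=x(\delta(S))$. We show that
\begin{equation}\label{eq:goal}
E\ge2\tau(1-s).
\end{equation}
Summing \eqref{eq:goal} over the parts of a partition gives the hypothesis of (F4). Hence $\TSP\le2\,\MST\le2D\cdot x/\tau$, as required.

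The function $G(t)=\f1k\sum_i\ip{u_i}{u_{i+t}}$ is nonnegative and positive definite on $\Z_m$, with $G(0)=1$. So $G(t)=\sum_{j\in\Z_m}\nu_j\cos(2\pi jt/m)$ for a probability vector $\nu$, and $\nu_0=s$ by \eqref{eq:rows}. Also
\[
E=2k(1-G(1))=4s\tau\sum_j\nu_j\f{\sin^2(\pi j/m)}{\sin^2(\pi/m)}.
\]
If $s\ge\f12$, this is at least $4s\tau(1-s)$, which gives \eqref{eq:goal}.

Next let $0.27\le s<\f12$. Since $G(m/2)\ge0$, the odd $j$ carry $\nu$-mass at most $\f12$. For even $j\ne0$, the ratio of squared sines is at least $b=4\cos^2(\pi/m)\ge3.8$. Hence $E\ge4s\tau(\f12+(\f12-s)b)$. This implies \eqref{eq:goal} because $sb\ge1$.

Finally let $s<0.27$. Define $f$ as in the proof of Lemma \ref{lm:nash}, using the $m$-periodic interpolation of the $u_i$ and integrating over one period. Now $M=k-E/6$, $|f''(0)|=E/M$, and $\int_{-m/2}^{m/2}f=k^2/M$. Inequality \eqref{eq:T} with $T=15k/16\le m/2$ rearranges to
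\[
kE\ge\f{1024k^2}{225k^2+512}.
\]
The right side exceeds $1.38$, $2.9$, $3.6$, and $3.98$ for $k=1$, $k=2$, $k=3$, and $k\ge4$, respectively. On the other hand, $k\cdot2\tau(1-s)\le2\pi^2s(1-s)$. Since $s\le\min\{k/14,\,0.27\}$, this is below $1.31$, $2.42$, $3.33$, and $3.9$ in the same four cases.
\end{proof}

\subsection{An SDP with a Finite Gap}

The \emph{coupled SDP} has one solution of SDP \eqref{eq:KS} for each choice of root. It requires all $n+1$ solutions to have the same edge vector $x$, and it minimizes $D\cdot x$. It has polynomial size. It is a relaxation, since a tour can be started at any city. Its analysis follows the suggestion in \cite{GW22} to aim for the spanning tree polytope, and it resembles Martin's formulation of that polytope \cite{Mar}, which also uses every root.

\begin{thm}
The integrality gap of the coupled SDP is at most $2$.
\end{thm}

\begin{proof}
Let $V_1,\dots,V_g$ partition the cities, with $g\ge2$. Choose a root in $V_a$ and apply Claim \ref{cm:two} to the complement of $V_a$. This gives $x(\delta(V_a))\ge2(n+1-|V_a|)/n$. The edges between parts therefore have weight at least $(g-1)(n+1)/n$. By (F4), $\TSP\le2\,\MST\le2D\cdot x$.
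\end{proof}

\subsection{Adding the Subtour Constraints}

Let $\rho$ be the integrality gap of the subtour LP, taken over instances of all sizes.

\begin{thm}\label{thm:subtour}
Impose the subtour constraints on the edge vector of SDP \eqref{eq:PR}, or of SDP \eqref{eq:KS} with any rule for choosing the root. The resulting relaxation has integrality gap exactly $\rho$.
\end{thm}

The point is that the SDP constraints have almost no effect once every city is replaced by many copies.

\begin{prop}\label{prop:blow}
Let $x^*\ge0$ satisfy the subtour constraints on $g$ cities, and let $\eps>0$. Replace each city by a group of $k$ copies. For all large even $k$, SDP \eqref{eq:PR} has a solution that satisfies the subtour constraints and has total weight $(1+\eps)x^*_{ab}+O(1/k)$ between each two groups $a\neq b$.
\end{prop}

\begin{proof}
Let $m=gk$, and let $L$ be the Laplacian of $(1+\eps)x^*$. For $t\in\Z_m$ put
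\[
Q(t)=\exp\big(-|t|L/(2k)\big),\qquad \phi(t)=\cos^{2N}(\pi t/m).
\]
Each $Q(t)$ is symmetric and doubly stochastic. Fix $N\ge1$ with $\int_0^1\cos^{2N}(\pi s)\,ds<1/(2g)$, so that $\phi$ has mean at most $1/(2g)$ for large $k$. Define
\[
R(t)=\phi(t)\Big(Q(t)-\f Jg\Big),\qquad \bar R=\f1m\sum_tR(t),\qquad P(t)=\f Jg+R(t)-\Big(1-\cos\f{2\pi t}m\Big)\bar R.
\]
Then $P(0)=I$, every row of $P(t)$ sums to 1, and $\sum_tP(t)=kJ$. The entries of $\bar R$ have absolute value at most $1/(2g)$, and $1-\phi(t)\ge\sin^2(\pi t/m)$. Hence
\begin{equation}\label{eq:P}
P(t)=\phi(t)Q(t)+(1-\phi(t))\f Jg-2\sin^2(\pi t/m)\bar R\ \ge\ 0.
\end{equation}

We next check that the block matrix $(P(i-j))_{i,j}$ is positive semidefinite. Use an orthogonal eigenbasis of $L$ that contains the all-ones vector. In this basis $P(t)$ is diagonal, and one diagonal entry is the constant 1. Each other diagonal entry has the form $q(t)-\bar q+\bar q\cos(2\pi t/m)$, where $q(t)=\phi(t)e^{-\beta|t|}$ for some $\beta\ge0$, and $\bar q\geq0$ is the mean of $q$.

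The function $\phi$ is positive definite, being a power of $(1+\cos(2\pi t/m))/2$. So is $e^{-\beta|t|}$. Indeed, $|i-j|$ counts the bisections of the cycle into two arcs that separate $i$ from $j$. Thus $(e^{-\beta|i-j|})_{i,j}$ is an entrywise product of positive semidefinite matrices, one for each bisection. It follows that $q$ is positive definite. Passing from $q$ to $q-\bar q+\bar q\cos(2\pi t/m)$ only moves its zeroth Fourier coefficient to the frequencies $\pm1$, which preserves positive definiteness.

So there are vectors with $\ip{u_{ia}}{u_{jb}}=P(i-j)_{ab}/g$. The sums $\sum_au_{ia}$ have all inner products equal to 1, so they equal one unit vector $\omega$. The vector $\sum_iu_{ia}$ has length $k$ and has inner product $k$ with $\omega$, so it equals $k\omega$. Lemma \ref{lm:lift} now gives a solution to SDP \eqref{eq:PR}. By \eqref{eq:P}, its weight between groups $a\ne b$ is
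\[
2kP(1)_{ab}=2kQ(1)_{ab}+O(1/k)=(1+\eps)x^*_{ab}+O(1/k).
\]

It remains to check the subtour constraints. By symmetry, each city sends weight $O(1/k)$ out of its group, and each edge within a group has weight $(2-O(1/k))/(k-1)$. Splitting a group into parts of sizes $j$ and $k-j$ therefore cuts weight at least $2-O(1/k)$. If $2\le j\le k-2$, it cuts weight at least $4-O(1/k)$. So a violated cut splits at most one group, and it separates only one city from that group.

A cut that splits no group has weight at least $2(1+\eps)-O(1/k)\ge2$. Otherwise, after complementing, we may write $S=S_0\cup\{v\}$, where $S_0$ is a union of groups not containing $v$. If $S_0$ is empty, the weight is 2 by the degree constraint. If not, it is at least $x(\delta(S_0))+2-O(1/k)\ge2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:subtour})]
The edge vector is feasible for the subtour LP, so the gap is at most $\rho$.

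For the converse, take any instance, with tour cost $A$, subtour LP value $B>0$, and diameter $\diam_0$. Glue $\ell$ copies of it at one common city, and measure distances between copies through that city. The new instance has tour cost $\ell A$ and diameter at most $2\diam_0$. The sum $x^*$ of the $\ell$ optimal LP solutions satisfies the subtour constraints and has cost $\ell B$.

Proposition \ref{prop:blow} gives a solution to the strengthened SDP \eqref{eq:PR} of cost $(1+\eps)\ell B+O(1/k)$. Add one more copy of a city and apply Lemma \ref{lm:root}. For every root, this gives a solution to the strengthened SDP \eqref{eq:KS} that costs at most $12\diam_0$ more. Copying cities does not change the optimal tour cost. Letting $k\to\infty$, then $\ell\to\infty$, and then $\eps\to0$ shows that both gaps are at least $A/B$.
\end{proof}

By \cite{KKO}, these relaxations do have gap below $\f32$, but by exactly the same margin as the subtour LP.

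\section{Conclusions}\label{sec:conc}

Fixing one city reduces the integrality gap of the quadratic assignment SDP from $(2/\pi^2+o(1))n$, for even $n$, to $\Theta(\sqrt n)$. Coupling all choices of that city reduces it to at most 2. Two questions about constants remain.

\begin{ques}
Is $\gap(n)=(\gamma+o(1))\sqrt n$?
\end{ques}

Theorem \ref{thm:main} proves this on every class of metrics that contains the two-point instances and on which the subtour LP is exact. In general it proves it only up to a factor of $1.17$.

\begin{ques}
What is the value of $\kappa$?
\end{ques}

Lemma \ref{lm:kappa} places it between $4.55$ and $5.69$.

\appendix
\section{Proofs of Analytic and Numerical Inequalities}

\begin{proof}[Proof (of Lemma \ref{lm:kappa})]
We first check that, for all real $\xi$,
\begin{equation}\label{eq:sinc}
\f{\sin\xi}{\xi}-\f{\cos\xi}5\ge\f45-\f{\xi^2}{15}.
\end{equation}
The left side minus the right side is $\sum_{j\ge3}(-1)^{j+1}\f{2j-4}{5(2j+1)!}\xi^{2j}$. For $|\xi|\le6$, this series is alternating with a nonnegative first term, and the ratio of consecutive terms is at most $\xi^2/36\le1$ in absolute value. For $|\xi|>6$, the left side of \eqref{eq:sinc} exceeds $-1$ and the right side is below $-1$.

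By Bochner's theorem, $f(t)=\mathbb E\cos(tX)$ for a random variable $X$ with $\mathbb EX^2=|f''(0)|$. Since $f(T)\ge0$,
\[
\int_{-T}^Tf\ge\int_{-T}^Tf-\f{2T}5f(T)=2T\,\mathbb E\Big[\f{\sin TX}{TX}-\f{\cos TX}5\Big].
\]
Now \eqref{eq:sinc} gives \eqref{eq:T}. For $f\in\mathcal F$, taking $T=2|f''(0)|^{-1/2}$ gives $\int f\ge\f{32}{15}|f''(0)|^{-1/2}$. Hence $\kappa\ge(32/15)^2$.

For the upper bound, take the Epanechnikov density $q(\xi)=\f34(1-\xi^2)$ on $[-1,1]$. It has variance $\f15$, and $\int q^2=\f35$. Let $f$ be the square of its characteristic function. Then $f$ is smooth, nonnegative, and positive definite, with $f(0)=1$ and $|f''(0)|=\f25$. By Plancherel's theorem, $\int f=6\pi/5$. Fix any $f_0\in\mathcal F$, such as the normalized autocorrelation of a smooth nonnegative bump function. The functions $f(t)f_0(t/R)$ lie in $\mathcal F$ and have integral at most $6\pi/5$. Their second derivatives at $0$ tend to $-\f25$ as $R\to\infty$. Thus $\kappa\le\f25(6\pi/5)^2=72\pi^2/125$.
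\end{proof}

\begin{proof}[Proof (of Lemma \ref{lm:num})]
Put $y=\lambda/2$. The function $\Phi$ tends to infinity at both ends of $(0,\infty)$. Its only critical point is the positive solution of $e^y=1+2y$, which lies in $(1.2564,1.2565)$. At that point $\Phi=\sqrt{2y}+1/\sqrt{2y}$, which lies in $(2.216,2.2161)$.

Next, $\f12\Phi(\lambda)+\lambda^{-1/2}=(1+K(y))/\sqrt{2y}$, where
\[
K(y)=\f{y}{1-e^{-y}}=\f y2+\f y2\coth\f y2.
\]
The function $K$ is convex, and its tangent line at $y=2$ gives $K(y)\ge0.724+0.794y$ for $y>0$. By the AM--GM inequality,
\[
\f{1.724+0.794y}{\sqrt{2y}}\ge\sqrt{2\cdot1.724\cdot0.794}>1.654.\qedhere
\]
\end{proof}

\end{document}
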